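\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Mp}{\mathcal{M}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\glo}{\mathrm{glo}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of Wr\'obel's multiplier theorems]
{A short proof of Wr\'obel's multiplier theorems on rank one
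noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Wr\'obel on spherical
multipliers whose boundary values on the critical strip are Euclidean
$L^p$ multipliers. The Mikhlin--H\"ormander hypothesis serves to
subtract a classical multiplier and leave one that decays. The
remainder is handled by one inequality, which compares an outgoing
spherical wave with a plane wave. The proof also removes, at the cost
of more derivatives, the restriction on the width of the smaller strip
in the first theorem.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Mikhlin and H\"ormander \cite{Mi,Ho} deduces the $L^p$
boundedness of a Fourier multiplier on $\R^n$ from bounds on finitely
many of its derivatives. Its counterparts on noncompact symmetric
spaces have been studied since the work of Clerc and Stein \cite{CS}.
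This note gives a simpler proof of the two counterparts obtained by
Wr\'obel \cite{W}.

Let $\X=\G/\K$ be a rank one symmetric space of the noncompact type and
of dimension $n$. Let $\rho>0$ be the half sum of the positive roots,
regarded as a number (it is written $|\rho|$ in \cite{W}). A
$\G$-invariant bounded operator $B$ on $L^2(\X)$ is determined by its
spherical multiplier $m_B$, a bounded even function on $\R$. Put
\[
\rho_p=|2/p-1|\,\rho,\qquad T_p=\{\zeta\in\C:|\Im\zeta|<\rho_p\}.
\]
As in \cite[Corollary 1.2]{W}, the degenerate strip $T_2$ means $\R$.

If $B$ is bounded on $L^p(\X)$ and $p\ne2$, then $m_B$ is bounded and
holomorphic in $T_p$ \cite{CS}. In the other direction, a
Mikhlin--H\"ormander condition is sufficient if it holds on $T_1$
(Stanton and Tomas \cite{ST}), or just on $T_p$ (Anker \cite{A}).
Ionescu \cite{I2} allowed singularities at $\pm i\rho_p$. Giulini,
Mauceri and Meda \cite{GMM} assumed instead that
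$(\omega m_B)(\cdot+i\rho)$ is an $L^p(\R)$ multiplier, where
\[
\omega(\zeta)=(\zeta^2+4\rho^2)^{(n-1)/4}.
\]
Wr\'obel moved this assumption to the boundary of $T_p$, and added a
Mikhlin--H\"ormander condition on a smaller strip. We prove his theorem
in a slightly stronger form.

\begin{theorem}\label{t:main}
Let $p\in(1,\infty)\setminus\{2\}$, let $q$ lie in the closed interval
with endpoints $p$ and $p'$, and let $N$ be an integer with
\begin{equation}\label{e:N}
N>\frac{n-1}{2}+\max(2,\rho_p-\rho_q).
\end{equation}
Suppose that $m_B$ is bounded, even and holomorphic in $T_p$, and that
\begin{enumerate}
\item $(\omega m_B)(\cdot+i\rho_p)$ is an $L^p(\R)$ Fourier multiplier;
\item for $0\le j\le N$ and $\zeta\in T_q$,
\[
|\partial^jm_B(\zeta)|\le
C\,\min\big(|\zeta-i\rho_q|,|\zeta+i\rho_q|\big)^{-j}.
\]
\end{enumerate}
Then $B$ is bounded on $L^p(\X)$.
\end{theorem}

Theorem 1.1 of \cite{W} is the case $\rho\,|1/p-1/q|<1$. Indeed, then
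$\rho_p-\rho_q<2$, and \eqref{e:N} becomes the condition $N>(n+3)/2$
assumed there. Taking $q=2$ gives the following statement, which
\cite[Corollary 1.2]{W} proves for $\rho<2$.

\begin{corollary}
Let $p\in(1,\infty)\setminus\{2\}$ and $N>(n-1)/2+\max(2,\rho_p)$.
Suppose that $m_B$ is bounded, even and holomorphic in $T_p$, satisfies
{\rm(1)} above, and $|\partial^jm_B(\la)|\le C|\la|^{-j}$ for real
$\la$ and $0\le j\le N$. Then $B$ is bounded on $L^p(\X)$.
\end{corollary}

The same argument gives the second theorem of \cite{W}.

\begin{theorem}\label{t:second}
Let $p\in(1,\infty)\setminus\{2\}$ and $N>(n+3)/2$. Suppose that $m_B$
is bounded, even and holomorphic in $T_p$, and that
\begin{enumerate}
\item $m_B(\cdot+i\rho_p)$ is an $L^p(\R)$ Fourier multiplier;
\item $|\partial^jm_B(\zeta)|\le C|\zeta|^{-j}$ for $0\le j\le N$ and
all $\zeta\in T_p$ with $|\Re\zeta|>1$.
\end{enumerate}
Then $B$ is bounded on $L^p(\X)$.
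\end{theorem}

In \cite{W} the kernel at infinity is cut into two pieces, each with
its own approximating kernel. The two errors are estimated region by
region in terms of a Lipschitz norm, and the Harish-Chandra series is
treated term by term as a series of Fourier multipliers. Two
observations make these steps unnecessary.

First, we split the multiplier instead of the kernel. After a classical
multiplier is subtracted, hypothesis (2) turns into plain decay, and no
derivatives of the multiplier appear again. Second, in the inversion
formula we replace each outgoing spherical wave by a plane wave, on the
whole space and with no cutoff. The superposition of the plane waves
consists of translates of a single Euclidean kernel, which is
controlled by (1). The error is estimated in absolute value on a line
inside the strip, and the resulting integral is a product of three
elementary ones.

Several ingredients come from earlier work. The approximation of the
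distance by an Iwasawa coordinate, followed by transference to the real
line, is due to Ionescu \cite{I2}, and it also underlies \cite{W}.
Lemma \ref{l:dist} is a variant of \cite[Lemma 3]{I2} and
\cite[Lemma 2.1]{W}. Lemma \ref{l:transfer} is a case of the
transference principle of \cite{CMW,MW}. We prove both lemmas here.
Splitting a multiplier by cutting off its Fourier transform is a device
from \cite{CGT,A}. No result of \cite{W} is used.

Section \ref{s:back} contains the two lemmas and states the classical
facts that we quote. Section \ref{s:parts} treats the local and global
parts of a multiplier, and Section \ref{s:proofs} deduces the theorems.

The operator $B$ is its own transpose, and the hypotheses are unchanged
when $p$ is replaced by $p'$. So \emph{we assume $p>2$ from now on};
then $2\rho/p'=\rho+\rho_p$. We write $a\lesssim b$ for $a\le Cb$, and
\[
\br{\zeta}=1+|\zeta|,\qquad d=(n-1)/2,\qquad g_y(\la)=g(\la+iy)
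\]
for a function $g$ on a strip. On the boundary of the strip, $g_y$
denotes the almost everywhere limit.

\section{Background and preliminary results}\label{s:back}

\subsection{Iwasawa coordinates}
Let $\alpha$ be the simple root, so that $2\rho=m_\alpha+2m_{2\alpha}$,
and let $a_t=\exp(tH_0)$ with $\alpha(H_0)=|H_0|=1$. The Iwasawa
decomposition identifies $\X$ with the group
$\BS=\{va_t:v\in\Nb,\ t\in\R\}$. The volume becomes the left Haar
measure $e^{2\rho t}\,dv\,dt$, which is also invariant under right
translations by $\Nb$. In exponential coordinates
$v=(V,Z)\in\R^{m_\alpha}\times\R^{m_{2\alpha}}$, the measure $dv$ is
Lebesgue measure.

Let $r=r(va_t)$ be the distance from $va_t$ to the origin. After a
rescaling of $V$ and $Z$, the formula in
\cite[Ch.~II, Theorem 6.1]{H2} reads
\begin{equation}\label{e:cosh}
2\cosh r=|e^{-t}+e^tz|,\qquad\text{where } z=1+|V|^2+i|Z|.
\end{equation}
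Put $h=h(v)=\log|z|$, and note that $h\ge0$.

\begin{lemma}\label{l:dist}
For all $v\in\Nb$ and all $t\in\R$,
\[
0\le r-(t+h)\le e^{-2t}.
\]
Moreover, $\int_{\Nb}e^{-bh(v)}\,dv<\infty$ for every $b>\rho$.
\end{lemma}

\begin{proof}
Since $\Re z\ge1$ and $h\ge0$, formula \eqref{e:cosh} gives
\[
4\cosh^2r=e^{-2t}+2\Re z+e^{2(t+h)}\ge4\cosh^2(t+h).
\]
It also gives $e^r\le e^{t+h}+e^{-t}\le e^{t+h}(1+e^{-2t})$. The two
inequalities follow. Finally, $h\le R$ implies $|V|\le e^{R/2}$ and
$|Z|\le e^R$, so the set $\{h\le R\}$ has measure $O(e^{\rho R})$.
\end{proof}

\subsection{Norms of convolution operators}
Let $\Mp$ be the algebra of $L^p(\R)$ Fourier multipliers. It is
contained in $L^\infty(\R)$, and its norm is translation invariant. By
Mikhlin's theorem it contains every bounded $g$ with
$|g'(\la)|\lesssim\br{\la}^{-1}$. We write $\|\kappa\|_{Cv_p}$ for the
norm of convolution with $\kappa$ on $L^p(\R)$. This norm is at most
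$\|\kappa\|_1$, and is unchanged when $\kappa$ is translated or
reflected.

For a locally bounded function $F$ on $\BS$ and $f\in C_c^\infty(\BS)$,
set
\[
T_Ff(x)=\int_{\BS}f(xy)F(y)\,dy,\qquad
F^v(t)=e^{(\rho+\rho_p)t}F(va_t).
\]

\begin{lemma}\label{l:transfer}
We have
$\displaystyle\|T_Ff\|_p\le\|f\|_p\int_{\Nb}\|F^v\|_{Cv_p}\,dv$.
\end{lemma}

\begin{proof}
Write $T_Ff(x)=\int_{\Nb}(A_vf)(xv)\,dv$, where
\[
A_vf(x)=\int_\R f(xa_t)F(va_t)e^{2\rho t}\,dt.
\]
The map $Jf(w,s)=e^{2\rho s/p}f(wa_s)$ is an isometry from $L^p(\BS)$
onto $L^p(\Nb\times\R,dw\,ds)$, and
\[
JA_vf(w,s)=\int_\R Jf(w,s+t)\,F^v(t)\,dt.
\]
Hence $\|A_vf\|_p\le\|F^v\|_{Cv_p}\|f\|_p$. Right translation by $v$
preserves the measure, so Minkowski's inequality finishes the proof.
\end{proof}

\subsection{Spherical functions and spherical multipliers}
We quote three classical facts.

\smallskip
(a) \emph{Estimates for the Harish-Chandra functions}
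\cite[Appendix A]{I1}. For $r\ge1$, the functions $\bc(-\zeta)^{-1}$
and
\[
\Phi_\zeta(r)=e^{(i\zeta-\rho)r}
\Big(1+\sum_{\ell\ge1}\Gamma_\ell(\zeta)e^{-2\ell r}\Big)
\]
are holomorphic in $\zeta$ near the strip $0\le\Im\zeta\le\rho$. On
this strip $|\partial^j[\bc(-\zeta)^{-1}]|\lesssim\br{\zeta}^{d-j}$ for
$j=0,1$, and $|\Gamma_\ell(\zeta)|\lesssim\ell^{b}$ for some fixed $b$.
In particular,
\begin{equation}\label{e:HC}
|\Phi_\zeta(r)-e^{(i\zeta-\rho)r}|
\lesssim e^{-2r}e^{-(\rho+\Im\zeta)r},\qquad r\ge1.
\end{equation}
Also $|\partial^j(\omega^{\pm1})(\zeta)|\lesssim\br{\zeta}^{\pm d-j}$
for $|\Im\zeta|\le\rho$, directly from the definition. So the function
$[\omega(\zeta)\bc(-\zeta)]^{-1}$ is bounded for $0\le\Im\zeta\le\rho$,
and its restriction to the line $\Im\zeta=\rho_p$ belongs to $\Mp$.

\smallskip
(b) \emph{Inversion and Plancherel formulas} \cite[Ch.~IV]{H1}. If $m$
is even and rapidly decreasing on $\R$, then the operator with
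multiplier $m$ is $T_k$, where $k$ is a bounded continuous function of
$r$. Put $\tilde m(\zeta)=c_0\,m(\zeta)/\bc(-\zeta)$, where $c_0$ is a
normalizing constant. Then
\begin{equation}\label{e:inv}
k(r)=\int_\R\Phi_\la(r)\,\tilde m(\la)\,d\la\quad(r\ge1),
\qquad
\|k\|_{L^2(\X)}\lesssim\|\tilde m\|_{L^2(\R)}.
\end{equation}
The first formula is the inversion formula combined with the expansion
$\varphi_\la=\bc(\la)\Phi_\la+\bc(-\la)\Phi_{-\la}$ of the spherical
functions.

\smallskip
(c) \emph{The Stanton--Tomas theorem} \cite[Theorem 5.1]{ST}; see also
\cite{A}. Suppose that $m$ is even and holomorphic in the full strip
$T_1$, and that $|\partial^jm(\zeta)|\lesssim\br{\zeta}^{-j}$ there for
$0\le j\le\lfloor n/2\rfloor+1$. Then the operator with multiplier $m$
is bounded on $L^p(\X)$ for all $p\in(1,\infty)$.

We apply (c) only to a local part, which is holomorphic beyond $T_1$.
It plays no role on the critical line.

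\section{Estimates for local and global parts of the multiplier}
\label{s:parts}

\subsection{The local part}
Let $\psi$ be the Fourier transform of an even function in
$C_c^\infty(\R)$ that equals $1/(2\pi)$ near the origin. Then $\psi$ is
even, entire and rapidly decreasing in every horizontal strip. Its
integral is $1$, and its higher moments vanish.

Let $M\ge1$ and $\gamma>0$. If $g$ is a function on $\R$ whose weak
derivative of order $M$ is $O(\br{\la}^{-\gamma})$, then $g(\la-s)$
differs from its Taylor polynomial in $s$ of degree $M-1$ by
$O(\br{s}^{M+\gamma}\br{\la}^{-\gamma})$. Integrating against $\psi(s)$
we get
\begin{equation}\label{e:taylor}
|g^{(M)}(\la)|\lesssim\br{\la}^{-\gamma}
\quad\Longrightarrow\quad
|(g-g*\psi)(\la)|\lesssim\br{\la}^{-\gamma}.
\end{equation}

\begin{proposition}\label{p:loc}
Let $0\le\tau<\rho_p$ and $N>d+2$. Suppose that $m$ is bounded, even
and holomorphic in $T_p$, and that
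\begin{equation}\label{e:symbol}
|\partial^jm(\zeta)|\lesssim\br{\zeta}^{-j},
\qquad |\Im\zeta|\le\tau,\quad 0\le j\le N.
\end{equation}
Put $\mu=\omega m$. Then $m=m_{\loc}+m_{\glo}$, where both terms are
bounded, even and holomorphic in $T_p$, and
\begin{enumerate}
\item[(i)] the operator with multiplier $m_{\loc}$ is bounded on
$L^p(\X)$;
\item[(ii)] $(\omega m_{\glo})_y=\mu_y-\mu_y*\psi$ for $|y|\le\rho_p$;
\item[(iii)] $|(\omega m_{\glo})(\zeta)|\lesssim\br{\zeta}^{d-N}$ for
$|\Im\zeta|\le\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Leibniz's rule, $|\partial^j\mu(\zeta)|\lesssim\br{\zeta}^{d-j}$ for
$|\Im\zeta|\le\tau$ and $j\le N$. Define
\[
\nu(\zeta)=\int_\R\mu(s)\psi(\zeta-s)\,ds,\qquad
m_{\loc}=\nu/\omega,\qquad m_{\glo}=m-m_{\loc}.
\]
The function $\nu$ is even and entire. For $|y|\le\rho$ and $j\le N$,
\[
|\partial^j\nu(\la+iy)|
=\Big|\int_\R\mu^{(j)}(\la-s)\,\psi(s+iy)\,ds\Big|
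\lesssim\br{\la}^{d-j}.
\]
So $m_{\loc}$ satisfies the hypothesis of (c), which gives (i).

Moving the contour in the definition of $\nu$ to $\R+iy$ shows that
$\nu_y=\mu_y*\psi$ for $|y|<\rho_p$. By dominated convergence this also
holds for $|y|=\rho_p$, which proves (ii). Finally, (iii) follows from
(ii) and \eqref{e:taylor} with $M=N$.
\end{proof}

\subsection{The global part}
The next lemma compares the spherical wave $\Phi_\zeta$ with a plane
wave. It holds on all of $\BS$, including the half space $t<0$. There
the plane wave is a poor approximation, but the weight
$e^{(\rho+\rho_p)t}$ of Lemma \ref{l:transfer} will absorb the error.

\begin{lemma}\label{l:wave}
Let $0\le\sigma\le\rho$ and $\Im\zeta=\sigma$. At every point
$va_t\in\BS$,
\[
\big|\one_{\{r\ge1\}}\Phi_\zeta(r)-e^{(i\zeta-\rho)(t+h)}\big|
\lesssim\br{\zeta}\,\min(1,e^{-2t})\,e^{-(\rho+\sigma)(t+h)}.
\]
\end{lemma}

\begin{proof}
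We have
\[
\big|\one_{\{r\ge1\}}\Phi_\zeta(r)-e^{(i\zeta-\rho)r}\big|
\lesssim e^{-2r}e^{-(\rho+\sigma)r}
\le\min(1,e^{-2t})\,e^{-(\rho+\sigma)(t+h)}.
\]
The first inequality is \eqref{e:HC} for $r\ge1$ and is trivial for
$r<1$. The second holds because $r\ge0$ and $r\ge t+h\ge t$. Next,
$|e^w-1|\le\min(2,|w|)$ when $\Re w\le0$. Taking
$w=(i\zeta-\rho)(r-t-h)$ and using Lemma \ref{l:dist}, we get
\[
\big|e^{(i\zeta-\rho)r}-e^{(i\zeta-\rho)(t+h)}\big|
\le e^{-(\rho+\sigma)(t+h)}\min\big(2,|i\zeta-\rho|\,e^{-2t}\big).
\]
Adding the two estimates proves the lemma.
\end{proof}

This yields a criterion that involves no derivatives.

\begin{proposition}\label{p:glo}
Let $0\le\tau<\rho_p$ and $\gamma>\max(2,\rho_p-\tau)$. Suppose that
$m$ is bounded, even and holomorphic in $T_p$, and that $\mu=\omega m$
satisfies
\[
A:=\|\mu_{\rho_p}\|_{\Mp}
+\sup_{|\Im\zeta|\le\tau}\br{\zeta}^{\gamma}|\mu(\zeta)|<\infty.
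\]
Then the operator with multiplier $m$ has norm $\lesssim A$ on
$L^p(\X)$.
\end{proposition}

\begin{proof}
Multiplying $m$ by $e^{-\varepsilon\zeta^2}$ increases $A$ at most by
the factor $e^{\varepsilon\rho_p^2}$, and the resulting operators
converge strongly on $L^2(\X)$ as $\varepsilon\to0$. By Fatou's lemma
we may therefore assume that $m$ has Gaussian decay in $T_p$. This
justifies \eqref{e:inv} and the changes of contour below. We also
normalize so that $A\le1$.

\emph{Choice of a line.} By the assumption on $\gamma$, there is
$\theta\in(0,1)$ with $\theta(\rho_p-\tau)<2<\theta\gamma$. Put
$\sigma=\theta\tau+(1-\theta)\rho_p$, so that
\begin{equation}\label{e:sigma}
\sigma>0,\qquad 0<\rho_p-\sigma<2.
\end{equation}
For real $\la$, the function $\mu(\zeta)e^{-(\zeta-\la)^2}$ is
$O(\br{\la}^{-\gamma})$ on the line $\Im\zeta=\tau$, and $O(1)$ almost
everywhere on the line $\Im\zeta=\rho_p$. The three lines theorem for
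bounded holomorphic functions gives
$|\mu(\la+i\sigma)|\lesssim\br{\la}^{-\theta\gamma}$. Since
$\theta\gamma>2$, it follows from (a) that
\begin{equation}\label{e:three}
\|\tilde m\|_{L^2(\R)}\lesssim1,\qquad
\int_\R\br{\la}\,|\tilde m_\sigma(\la)|\,d\la\lesssim1,\qquad
\|\tilde m_{\rho_p}\|_{\Mp}\lesssim1.
\end{equation}

Let $k$ be the kernel, and write $k=\one_{\{r<1\}}k+F+E$, where
\[
F(va_t)=\int_\R e^{(i\la-\rho)(t+h)}\,\tilde m(\la)\,d\la.
\]
The three bounds in \eqref{e:three} take care of the three terms. The
first term is radial, and by Cauchy--Schwarz and \eqref{e:inv} its
$L^1(\X)$ norm is $O(1)$. So it defines an operator of norm $O(1)$.

\emph{The main term.} Moving the contour in $F$ to $\R+i\rho_p$ gives
\[
F^v(t)=e^{-(\rho+\rho_p)h}\,\kappa(t+h),\qquad
\kappa(s)=\int_\R e^{i\la s}\,\tilde m_{\rho_p}(\la)\,d\la.
\]
By translation invariance and Lemma \ref{l:dist},
\[
\int_{\Nb}\|F^v\|_{Cv_p}\,dv
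=2\pi\|\tilde m_{\rho_p}\|_{\Mp}
\int_{\Nb}e^{-(\rho+\rho_p)h}\,dv\lesssim1.
\]

\emph{The error term.} Moving the contours in $F$ and in \eqref{e:inv}
to $\R+i\sigma$ gives
\[
E(va_t)=\int_{\R+i\sigma}
\big[\one_{\{r\ge1\}}\Phi_\zeta(r)-e^{(i\zeta-\rho)(t+h)}\big]
\,\tilde m(\zeta)\,d\zeta.
\]
By Lemma \ref{l:wave}, the integral $\int_{\Nb}\|E^v\|_1\,dv$ is at
most a constant times
\[
\int_\R\br{\la}\,|\tilde m_\sigma(\la)|\,d\la\;
\int_\R\min(1,e^{-2t})\,e^{(\rho_p-\sigma)t}\,dt\;
\int_{\Nb}e^{-(\rho+\sigma)h}\,dv.
\]
Each factor is $O(1)$, by \eqref{e:three}, \eqref{e:sigma} and Lemma
\ref{l:dist}. Applying Lemma \ref{l:transfer} to $F$ and to $E$
completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:second}}
\label{s:proofs}

Put $m=m_B$, $\mu=\omega m$ and $\gamma=N-d$. In both theorems there is
$\tau\in[0,\rho_p)$ such that $\gamma>\max(2,\rho_p-\tau)$ and
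\eqref{e:symbol} holds. In Theorem \ref{t:main}, take $\tau=0$ if
$q=2$, and take $\tau$ slightly less than $\rho_q$ otherwise. In
Theorem \ref{t:second}, take $\tau$ slightly less than $\rho_p$. Then
\eqref{e:symbol} follows from hypothesis (2) when $|\Re\zeta|>1$. The
rest of the strip $|\Im\zeta|\le\tau$ is a compact subset of $T_p$,
where $m$ is holomorphic.

Proposition \ref{p:loc} now shows that $m_{\loc}$ gives a bounded
operator, and that $m_{\glo}$ has the decay required in Proposition
\ref{p:glo}. By part (ii) of Proposition \ref{p:loc}, it only remains
to check that
\begin{equation}\label{e:goal}
\mu_{\rho_p}-\mu_{\rho_p}*\psi\in\Mp.
\end{equation}
Note that $g\in\Mp$ implies $g*\psi\in\Mp$, because $\psi\in L^1(\R)$
and the norm of $\Mp$ is translation invariant.

\subsection{Proof of Theorem \ref{t:main}}
Hypothesis (1) says that $\mu_{\rho_p}\in\Mp$, so \eqref{e:goal} holds.
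\qed

\subsection{Proof of Theorem \ref{t:second}}
Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$. By hypothesis
(1), $\chi\mu_{\rho_p}=(\chi\omega_{\rho_p})\,m_{\rho_p}$ belongs to
$\Mp$. So it suffices to show that $g-g*\psi\in\Mp$ for
$g=(1-\chi)\mu_{\rho_p}$.

By hypothesis (2), the $N$th derivative of $(1-\chi)\mu_y$ is
$O(\br{\la}^{-\gamma})$, uniformly for $0\le y<\rho_p$. The weak
derivative $g^{(N)}$ therefore satisfies the same bound. Apply
\eqref{e:taylor} to $g$ with $M=N$, and to $g'$ with $M=N-1$. This
shows that $g-g*\psi$ and its derivative are $O(\br{\la}^{-\gamma})$.
By Mikhlin's theorem $g-g*\psi\in\Mp$, and \eqref{e:goal} follows.
\qed

\end{document}
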